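\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ten}{\otimes}
\newcommand{\vphi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Th}{\hat{\Theta}}
\newcommand{\BIS}{\mc{BIS}}
\newcommand{\RU}{\mc{RU}}
\newcommand{\F}{\mc{F}}
\newcommand{\Rw}{\mc{R}^{\omega}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ad}{Ad}
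\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Quantum Channels with the Asymptotic Birkhoff Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine which bistochastic quantum channels satisfy the asymptotic quantum Birkhoff conjecture, apart from those on the boundary of one convex body, the set of channels that factor through an ultrapower of the hyperfinite II$_1$ factor. Channels outside this body are known to be counter-examples. We prove that for every channel in its interior, all sufficiently large tensor powers are exactly random unitary. It follows that no algorithm recognizes the counter-examples. On the boundary we settle the finitely factorizable channels whose Kraus operators span a $*$-algebra, which completes the analysis of the qutrit Werner--Holevo family. We also obtain the optimal upper bounds on the distance from tensor powers to the random unitary channels: $1$ in general, and $2-\pi/2$ for the channels arising from positive definite functions on finite groups.\end{abstract}

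\maketitle

\section{Introduction}

A positive definite function\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification} Primary: 81P47, 46L07; Secondary: 43A35, 46L10.\\[1ex] \emph{Keywords}: random unitary channels, factorizable maps, Schur maps, positive definite functions.} $\vphi$ of norm one on a finite group $G$ acts on $\mc{B}(L^2(G))$ as the Schur map
\begin{equation*}\Th(\vphi)(x)=\big(\vphi(st^{-1})x_{st}\big)_{s,t\in G},\end{equation*}
which is a bistochastic quantum channel. Crann and Neufang call $\vphi$ \emph{maximally extreme} if $\Th(\vphi)$ is an extreme bistochastic channel. They showed that such a $\vphi$, unless it is a character, yields a counter-example to the asymptotic quantum Birkhoff conjecture \cite[Theorem 4.9]{CN}. Writing $\beta(\Phi)$ for the $cb$-norm distance from a bistochastic channel $\Phi$ to the random unitary channels, this conjecture of Smolin, Verstraete and Winter \cite{SVW} asserted that
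\begin{equation}\label{aqb}\lim_{n\rightarrow\infty}\beta(\Phi^{\ten n})=0.\end{equation}
A channel satisfying (\ref{aqb}) is said to have the \emph{asymptotic quantum Birkhoff property} (AQBP).

Two general obstructions to this property are known. Haagerup and Musat \cite{HM11}, who first disproved the conjecture, showed that a channel on $M_d(\C)$ with the AQBP must lie in the convex body $\F_d$ of channels that factor through $\Rw$, an ultrapower of the hyperfinite II$_1$ factor. Secondly, a Schur map has the AQBP only if it is already random unitary \cite{HM15,YDX}. The positive results known to us concern special families. Mendl and Wolf found channels which are not random unitary but whose tensor squares are \cite{MW}, and in \cite{HM15} the AQBP was established for the qutrit Werner--Holevo mixtures with parameter $\lambda\geq1/4$, although these are factorizable for all $\lambda\geq2/27$. See \cite{Mu} for a recent survey of factorizable maps.

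Our main result is that, for all channels off a set of measure zero, the first obstruction is the only one. More precisely, in every dimension $d$,
\begin{equation}\label{sandwich}\Int\F_d\subseteq\{\Phi\mid\Phi^{\ten n}\text{ is random unitary for all large }n\}\subseteq\{\Phi\mid\Phi\text{ has the AQBP}\}\subseteq\F_d,\end{equation}
where the first inclusion is the new one. Section 2 collects the necessary facts on factorizable maps. In section 3 we prove (\ref{sandwich}) with an explicit bound on $n$, by letting a few noisy copies of the channel serve as an environment for all the others. We deduce that the AQBP is undecidable, as is the existence of a random unitary tensor power. The latter problem was proposed as a candidate for undecidability in \cite[\S3.4]{WCP}.

Section 4 treats the boundary of $\F_d$, where both behaviours occur. We obtain a complete answer for channels that factor through a finite-dimensional algebra and whose Kraus operators span a unital $*$-algebra. In particular, the Werner--Holevo threshold is exactly $2/27$. We do not classify the whole boundary, and an example shows that the natural guess for such a classification is false. In section 5 we ask how badly (\ref{aqb}) can fail. For the channels $\Th(\vphi)$ the distances $\beta(\Th(\vphi)^{\ten n})$ increase to a limit which is at most $2-\pi/2$, and maximally extreme functions come arbitrarily close to this value. For general channels the optimal bound is $1$.

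\section{Preliminaries}

We write $M_d$ for $M_d(\C)$, with matrix units $e_{ij}$. The normalized trace on any matrix algebra is denoted by $\tau$, and $\norm{y}_p=\tau(\abs{y}^p)^{1/p}$. We work in the Heisenberg picture, and the norm of a map between matrix algebras is always its $cb$-norm. For $d\geq2$, let $\BIS_d$ be the set of \emph{bistochastic} channels, that is, unital trace preserving completely positive maps on $M_d$. Put $\Ad a(x)=axa^*$. The convex hull of the maps $\Ad u$, with $u$ unitary, is the compact set $\RU_d$ of \emph{random unitary} channels, and
\begin{equation*}\beta(\Phi)=\dist(\Phi,\RU_d),\qquad\Phi\in\BIS_d.\end{equation*}
Random unitary channels are stable under composition and tensor products. The function $\beta$ is convex, and is unchanged by composition with unitary conjugations.

Interiors are taken in the real affine space of unital, trace preserving, $*$-preserving maps on $M_d$. The \emph{completely depolarizing channel} $\Delta_d(x)=\tau(x)1$ is random unitary. Its Choi matrix is positive definite, so it is an interior point of $\BIS_d$. If $\Phi=\sum_i\Ad a_i$, the \emph{Kraus space} $K(\Phi)=\mathrm{span}\{a_i\}$ corresponds to the range of the Choi matrix, and does not depend on the choice of the $a_i$.

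A channel $\Phi\in\BIS_d$ is \emph{factorizable} \cite{AD,HM11} if there are a von Neumann algebra $N$ with a faithful normal tracial state $\tau$ and a unitary $u\in M_d\ten N$ such that
\begin{equation}\label{fact}\Phi(x)=(\id\ten\tau)\big(u(x\ten1)u^*\big),\qquad x\in M_d.\end{equation}
Following \cite{HM15}, we say that $\Phi$ has \emph{degree} $k$ if $\Phi\ten\Delta_k$ is random unitary; $k$ is not required to be minimal. The channels of degree $k$ form a compact convex set $\F_d^k\supseteq\RU_d$, and we let $\F_d$ be the closure of $\bigcup_k\F_d^k$.

\begin{thm}\cite[Proposition 3.4, Theorem 3.6]{HM15}\label{HM} Let $\Phi\in\BIS_d$. Then $\Phi$ has degree $k$ if and only if it is a convex combination of channels of the form (\ref{fact}) with $N=M_k$. Moreover, $\Phi\in\F_d$ if and only if $\Phi$ is of the form (\ref{fact}) with $N=\Rw$.\end{thm}

A channel of degree $k$ also has degree $kl$ for every $l$, so $\F_d$ is convex. A channel has \emph{finite degree}, meaning degree $k$ for some $k$, precisely when $N$ can be taken finite-dimensional. If $R$ is a random unitary channel on $M_d^{\ten n}$, then $x\mapsto(\id\ten\tau)R(x\ten1)$ has degree $d^{n-1}$ and lies within $\norm{\Phi^{\ten n}-R}$ of $\Phi$. This is the argument of \cite[\S6]{HM11}, and it gives
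\begin{equation}\label{marginal}\beta(\Phi^{\ten n})\geq\dist(\Phi,\F_d),\qquad n\geq1.\end{equation}
The degree can be changed at a small cost, as in the proof of \cite[Theorem 3.6]{HM15}.

\begin{lem}\label{degree} If $\Phi$ has degree $k$ and $l\geq1$, then there is a channel of degree $l$ within $2k/l$ of $\Phi$.\end{lem}
\begin{proof} Write $l=qk+r$ with $0\leq r<k$. If $\Phi$ is given by a unitary $u\in M_d\ten M_k$, then the direct sum of $q$ copies of $u$ and the identity of $M_d\ten M_r$ implements $(1-\frac rl)\Phi+\frac rl\id$. By convexity, this channel has degree $l$ for every $\Phi\in\F_d^k$.\end{proof}

We need two more elementary facts. The first is used in the proof of \cite[Theorem 2.4]{HM15}. A contraction $b\in M_d$ is the mean of two unitaries $v,w$, and $\frac12(\Ad v+\Ad w)=\Ad b+\Ad\frac{v-w}{2}$. Therefore
\begin{equation}\label{complete}R_0\in\mathrm{conv}\{\Ad b\mid\norm{b}\leq1\}\quad\Longrightarrow\quad R_0+R_1\in\RU_d\text{ for some completely positive }R_1.\end{equation}
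The second improves \cite[\S IV]{YDX} by a factor of two. Set $\kappa(\Phi)=\max\{\norm{y}_1\mid y\in K(\Phi),\ \norm{y}_2=1\}$.

\begin{lem}\label{test} For $\Phi\in\BIS_d$ we have
\begin{equation*}\beta(\Phi)\geq2\min\big\{\norm{u-y}_2^2\mid u\text{ unitary},\ y\in K(\Phi)\big\}=2\big(1-\kappa(\Phi)^2\big).\end{equation*}\end{lem}
\begin{proof} Let $P$ be the orthogonal projection of $M_d$ onto $K(\Phi)$. Let $\Omega=d^{-1/2}\sum_ie_i\ten e_i$, and let $Q$ be the projection of $\C^d\ten\C^d$ onto $(K(\Phi)^*\ten1)\Omega$. Then $\la(\Ad a\ten\id)(Q)\Omega,\Omega\ra=\norm{Pa}_2^2$ for all $a\in M_d$. Hence, the norm one functional $\Psi\mapsto\la(\Psi\ten\id)(2Q-1)\Omega,\Omega\ra$ takes the value $1$ at $\Phi$ and the value $1-2\norm{u-Pu}_2^2$ at $\Ad u$. This proves the inequality. The equality holds because $\max_u\abs{\tau(y^*u)}=\norm{y}_1$, so that $\max_u\norm{Pu}_2=\kappa(\Phi)$.\end{proof}

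\section{Tensor Powers of Factorizable Channels}

One might expect $n$ copies of a channel of degree $k$ to require an environment of dimension $k^n$. In fact a single environment suffices, since it can be depolarized between uses. The reuse of a maximally mixed environment is familiar from catalytic randomness \cite{BWGE}; see also \cite{D} on the cost of using a channel repeatedly.

\begin{prop}\label{tensor} If $\Phi$ and $\Psi$ have degree $k$, then so does $\Phi\ten\Psi$.\end{prop}
\begin{proof} Since $\Delta_k$ is idempotent,
\begin{equation*}\Phi\ten\Psi\ten\Delta_k=(\Phi\ten\id\ten\Delta_k)\circ(\id\ten\Psi\ten\Delta_k),\end{equation*}
which is a composition of random unitary channels.\end{proof}

It remains to find this one environment among the copies of the channel itself.

\begin{defn} A bistochastic channel $C$ is a \emph{$k$-catalyst} if $C\ten\Xi$ is random unitary for every channel $\Xi$ of degree $k$, on any matrix algebra.\end{defn}

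The $k$-catalysts on a given matrix algebra form a closed convex set, which is invariant under composition with unitary conjugations on either side. Every channel $\Delta_k\ten\id$ is a $k$-catalyst. Watrous showed that the completely depolarizing channel is an interior point of the random unitary channels \cite{Wa}. We now adapt his averaging method to show that it is also an interior point of the catalysts.

\begin{prop}\label{ball} Let $D=kl$, where $k\geq1$ and $l\geq2$. If $\Xi\in\BIS_D$ and $0\leq t\leq(D^2-1)^{-2}$, then $(1-t)\Delta_D+t\Xi$ is a $k$-catalyst.\end{prop}
\begin{proof} Let $H$ be the real Hilbert space of traceless hermitian matrices in $M_D$, of dimension $h=D^2-1$. A bistochastic channel $\Psi$ is determined by its restriction $\Psi_0$ to $H$, which is a contraction by the Kadison--Schwarz inequality. We have $(\Delta_D)_0=0$, while $P=(\Delta_k\ten\id_l)_0$ is an orthogonal projection of rank $\rho=l^2-1>0$.

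Put $O_v=(\Ad v)_0$. This representation of the unitary group is nontrivial and has irreducible complexification. So, in an orthonormal basis of $H$ and for the Haar probability measure,
\begin{equation*}\int O_v\,dv=0\qquad\text{and}\qquad\int(O_v)_{ij}(O_v)_{i'j'}\,dv=h^{-1}\delta_{ii'}\delta_{jj'}.\end{equation*}
Define $f(v,w)=\rho^{-1}\tr(\Xi_0^*\,O_vPO_w)$. Then $\abs{f}\leq1$, and the above relations give
\begin{equation*}\iint f(v,w)\,dv\,dw=0,\qquad\iint f(v,w)\,O_vPO_w\,dv\,dw=\frac{\tr(P^*P)}{\rho h^2}\,\Xi_0=h^{-2}\,\Xi_0.\end{equation*}
Thus, $1+th^2f$ is a probability density, and
\begin{equation*}\iint\big(1+th^2f(v,w)\big)\Ad v\circ(\Delta_k\ten\id_l)\circ\Ad w\;dv\,dw\end{equation*}
is a $k$-catalyst whose restriction to $H$ is $t\Xi_0$. It therefore equals $(1-t)\Delta_D+t\Xi$.\end{proof}

Taking $k=1$, we recover the fact that $\Delta_d$ is interior to $\RU_d$, and hence to $\F_d$.

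\begin{thm}\label{explicit} Let $\Psi\in\BIS_d$ have degree $d^m$, let $0<\ep<1$, and put $\Phi=(1-\ep)\Psi+\ep\Delta_d$. Then $\Phi^{\ten n}$ is random unitary for every
\begin{equation*}n\geq(m+1)\big\lceil(d^4/\ep)^{m+1}\big\rceil.\end{equation*}\end{thm}
\begin{proof} Set $k=d^m$, $D=d^{m+1}$ and $\gamma=\ep^{m+1}$. Expanding the tensor power, we have
\begin{equation*}\Phi^{\ten(m+1)}=(1-\gamma)\Xi+\gamma\Delta_D,\end{equation*}
where $\Xi$ is a convex combination of tensor products of $\Psi$ and $\Delta_d$. By Proposition \ref{tensor}, $\Xi$ has degree $k$, as does any tensor product of copies of $\Xi$, $\Delta_D$ and $\Phi$.

Write $n=q(m+1)+r$ with $0\leq r\leq m$, so that $q\geq D^4/\gamma$, and expand
\begin{equation*}\Phi^{\ten n}=\big((1-\gamma)\Xi+\gamma\Delta_D\big)^{\ten q}\ten\Phi^{\ten r}\end{equation*}
into $2^q$ terms. Since $\Delta_D$ is a $k$-catalyst, each term containing it is a positive multiple of a random unitary channel. Just one term does not contain it. We distribute this term evenly among the $q$ terms that contain $\Delta_D$ exactly once. The sum of these $q+1$ terms is
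\begin{equation}\label{merge}(1-\gamma)^{q-1}\sum_{j=1}^q\Xi^{\ten(j-1)}\ten\Big(\frac{1-\gamma}{q}\,\Xi+\gamma\Delta_D\Big)\ten\Xi^{\ten(q-j)}\ten\Phi^{\ten r}.\end{equation}
The factor in parentheses is a positive multiple of $t\Xi+(1-t)\Delta_D$ with $t\leq(q\gamma)^{-1}\leq D^{-4}$. This channel is a $k$-catalyst by Proposition \ref{ball}, so each summand of (\ref{merge}) is a positive multiple of a random unitary channel. Hence, $\Phi^{\ten n}$ is a positive combination of random unitary channels. As it is unital, the combination is convex.\end{proof}

We can now prove our main theorem. Its second part is the result of Haagerup and Musat recalled above, and is included to give the full picture.

\begin{thm}\label{main} Let $\Phi\in\BIS_d$.
\begin{enumerate}
\item If $\Phi\in\Int\F_d$, then $\Phi^{\ten n}$ is random unitary for all sufficiently large $n$.
\item If $\Phi\notin\F_d$, then $\inf_n\beta(\Phi^{\ten n})>0$.
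\item We have $\Phi\in\F_d$ if and only if $(1-\ep)\Phi+\ep\Delta_d$ has the AQBP for every $0<\ep<1$.
\end{enumerate}
In particular, the set of channels in $\BIS_d$ with the AQBP has closure $\F_d$ and interior $\Int\F_d$.\end{thm}
\begin{proof} The sets $\F_d^{d^m}$ are convex and increase with $m$, and their union is dense in $\F_d$ by Lemma \ref{degree}. In finite dimensions a convex set has the same interior as its closure, so this union contains $\Int\F_d$. If $\Phi\in\Int\F_d$, then for small $\ep>0$ the map $\Psi=(1-\ep)^{-1}(\Phi-\ep\Delta_d)$ also lies in $\Int\F_d$. It therefore has degree $d^m$ for some $m$, and Theorem \ref{explicit} yields (1).

Part (2) is (\ref{marginal}). If $\Phi\in\F_d$, then $(1-\ep)\Phi+\ep\Delta_d\in\Int\F_d$ because $\Delta_d\in\Int\F_d$. Together with (1) and (2), and the fact that $\F_d$ is closed, this proves (3) and the final assertion.\end{proof}

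\begin{example}\label{WH} Consider the Werner--Holevo channels $W^{\pm}(x)=(3\pm1)^{-1}(\tr(x)1\pm x^t)$ on $M_3$, and their mixtures
\begin{equation*}T_\lambda=\lambda W^++(1-\lambda)W^-,\qquad0\leq\lambda\leq1.\end{equation*}
The channel $T_\lambda$ is random unitary if and only if $\lambda\geq1/3$ \cite{MW}, and factorizable if and only if $\lambda\geq2/27$ \cite[\S5]{HM15}. Its tensor powers of order at least two are random unitary when $\lambda\geq1/4$ \cite[Theorem 6.1]{HM15}.

Now $T_{2/3}=\Delta_3$, and $T_{2/27}(x)=\frac{13}{27}\tr(x)1-\frac{12}{27}x^t$ has degree $3$, being given by (\ref{fact}) for the unitary $u=\sum_{i,j}e_{ij}\ten(e_{ji}-\frac23e_{ij})$. For $2/27<\lambda<1/3$ we may therefore apply Theorem \ref{explicit} with $m=1$ and $\ep=(27\lambda-2)/16$. It follows that for every $\lambda>2/27$, all large tensor powers of $T_\lambda$ are random unitary. The endpoint is settled in Example \ref{WH2}.\end{example}

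\subsection{Undecidability}

The criterion in Theorem \ref{main} is not effective, and we now show that no effective criterion exists. We use the following form of the theorem $\mathrm{MIP}^*=\mathrm{RE}$, in which a \emph{measurement} is a finite family of projections with sum $1$.

\begin{thm}\cite{JNVWY}\label{MIP} There is an algorithm which, given a Turing machine, produces finite sets $X$ and $A$, a probability measure $\nu$ on $X^2$, and a set $L\subseteq\mathrm{supp}(\nu)\times A^2$ with the following property. The infimum of
\begin{equation*}\sum_{(x,y,a,b)\in L}\nu(x,y)\,\tau(e^x_ae^y_b),\end{equation*}
over all $k$ and all measurements $(e^x_a)_{a\in A}$ in $M_k$, $x\in X$, is $0$ if the machine halts and at least $1/2$ otherwise.\end{thm}

Call a channel \emph{rational} if its Choi matrix has entries in $\mathbb{Q}(i)$.

\begin{cor} No algorithm decides, given $d$ and a rational channel $\Phi\in\BIS_d$, whether $\Phi$ has the AQBP. Likewise, no algorithm decides whether some tensor power of $\Phi$ is random unitary.\end{cor}
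\begin{proof} Fix a Turing machine, with data as in Theorem \ref{MIP}. Measurements in $\Rw$ can be approximated in moments by measurements in matrix algebras. So the machine halts if and only if there are measurements in $\Rw$ with $\tau(e_a^xe_b^y)=0$ on $L$.

We encode this condition in a correlation matrix, using the device of \cite[\S3]{MR}. Consider $d=1+2\abs{X}\abs{A}$ unitaries $u_0,u_{xa},u'_{xa}$ in $\Rw$, subject to
\begin{equation*}5u'_{xa}=3u_{xa}+4iu_0,\qquad\sum_{a}(u_0+u_{xa})=2u_0,\qquad\tau\big((u_0+u_{xa})(u_0+u_{yb})^*\big)=0\ \text{ on }L.\end{equation*}
The first relation has a unitary solution $u'_{xa}$ exactly when $u_{xa}u_0^*$ is self-adjoint, that is, when $e^x_a=\frac12(1+u_{xa}u_0^*)$ is a projection. Thus, the relations can be satisfied if and only if the machine halts. Expressing the first two through $\norm{\cdot}_2^2$, all three become linear equations over $\mathbb{Q}(i)$ in the matrix $C=(\tau(u_iu_j^*))$.

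Let $Z\subseteq\BIS_d$ be the compact set of Schur maps whose correlation matrix satisfies these equations. In a factorization (\ref{fact}) of a Schur map the unitary $u$ is diagonal, since each $e_{jj}$ is fixed. By Theorem \ref{HM}, the machine therefore halts if and only if $Z\cap\F_d\neq\emptyset$.

Suppose that one of the two properties in the statement were decidable. Each of them holds on $\Int\F_d$ and fails outside $\F_d$. The set $B=(1-d^{-4})\Delta_d+d^{-4}\BIS_d$ has nonempty interior, and it lies in $\Int\F_d$ by Proposition \ref{ball}. Search for a rational number $0<t<1$ and a finite set $S$ of rational channels, all failing the property, such that
\begin{equation}\label{cover}S\cap\big((1-t)\Phi+tB\big)\neq\emptyset\qquad\text{for all }\Phi\in Z.\end{equation}
For given $t$ and $S$, condition (\ref{cover}) is decidable by the Tarski--Seidenberg theorem.

If $Z$ contains some $\Phi\in\F_d$, then $(1-t)\Phi+tB\subseteq\Int\F_d$, and the search never ends. If $Z\cap\F_d=\emptyset$, then for small $t$ all the sets $(1-t)\Phi+tB$, $\Phi\in Z$, are disjoint from $\F_d$. Each has a rational interior point, and by compactness of $Z$ finitely many such points satisfy (\ref{cover}). The search thus ends exactly when the machine does not halt, which would make the halting problem decidable.\end{proof}

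\section{The Boundary of the Factorizable Channels}

The boundary of $\F_d$ contains many channels of interest, among them all Schur maps in $\F_d$. We begin with the obstruction that applies to these. A bistochastic channel has \emph{zero minimum output entropy} if it maps some rank one projection to a rank one projection. For Schur maps the next inequality appears with an extra factor of $1/2$ in \cite[Theorem 2.4]{HM15}; see also \cite[\S V]{YDX}. We refine the proof in \cite{HM15} to remove this factor.

\begin{prop}\label{mono} Let $\Phi\in\BIS_d$, and let $\Psi\in\BIS_l$ have zero minimum output entropy. Then $\beta(\Phi\ten\Psi)\geq\beta(\Phi)$. In particular, $\beta(\Psi^{\ten n})$ is nondecreasing in $n$, and $\Psi$ has the AQBP if and only if it is random unitary.\end{prop}
\begin{proof} After composing $\Psi$ with a unitary conjugation, we may assume that $\Psi(p)=p$, where $p$ is the projection onto a unit vector $e$. Let $R=\sum_jt_j\Ad u_j\in\RU_{dl}$. Define $V\zeta=\zeta\ten e$ for $\zeta\in\C^d$, and put
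\begin{equation*}R_0(x)=V^*R(x\ten p)V=\sum_jt_j\Ad(V^*u_jV)(x).\end{equation*}
By (\ref{complete}) there is a completely positive $R_1$ with $R_0+R_1\in\RU_d$. Note that
\begin{equation*}R_1(1)=1-R_0(1)=V^*R\big(1\ten(1-p)\big)V.\end{equation*}
Let $x$ be a self-adjoint contraction in $M_s(M_d)$, and use the same symbols for the amplified maps. Since $x\geq-1$,
\begin{equation*}(\Phi-R_0-R_1)(x)\leq(\Phi-R_0)(x)+R_1(1)=V^*(\Phi\ten\Psi-R)\big(x\ten p-1\ten(1-p)\big)V\leq\norm{\Phi\ten\Psi-R}1.\end{equation*}
The same bound holds for $-x$. The $cb$-norm of a $*$-preserving map is computed on self-adjoint contractions, so $\beta(\Phi)\leq\norm{\Phi-R_0-R_1}\leq\norm{\Phi\ten\Psi-R}$.\end{proof}

\begin{remark} Real correlation matrices give Schur maps of finite degree \cite{Ri}. Thus, if $\vphi$ is real-valued and $\Th(\vphi)$ is not random unitary, then $\Th(\vphi)$ fails the AQBP, but by Theorem \ref{main} any amount of depolarizing noise restores the property. In contrast, the counter-examples of \cite{CN} lie outside $\F_{\abs{G}}$, and persist under all small perturbations.\end{remark}

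To obtain positive results on the boundary, we will add a little noise to the channel and show that this goes unnoticed. The required estimate comes from the classical simulation method of quantum metrology \cite{DKG}.

\begin{lem}\label{sqrt} For each $\Phi\in\BIS_d$ there is a constant $C$ such that
\begin{equation*}\norm{\Phi^{\ten n}-\Psi^{\ten n}}\leq C\sqrt{n}\,\norm{\Phi-\Psi}\end{equation*}
for all $n\geq1$ and all $\Psi\in\BIS_d$ with $K(\Psi)\subseteq K(\Phi)$.\end{lem}
\begin{proof} Let $\delta=\norm{\Psi-\Phi}>0$. The Choi matrix of $\Psi-\Phi$ is supported on the range of the Choi matrix of $\Phi$. Hence, there is $c>0$, depending only on $\Phi$, such that both maps $\Phi_\pm=\Phi\pm c\delta^{-1}(\Psi-\Phi)$ are bistochastic channels. We take $C=2/c$, so the claim is trivial when $\delta>c$.

If $\delta\leq c$, then $\Phi=\frac12\Phi_++\frac12\Phi_-$ and $\Psi=t\Phi_++(1-t)\Phi_-$, where $t=\frac12+\frac{\delta}{2c}$. Expanding the tensor powers, $\norm{\Phi^{\ten n}-\Psi^{\ten n}}$ is at most the $\ell^1$-distance between the $n$-fold products of the Bernoulli distributions with parameters $t$ and $\frac12$. Their relative entropy is at most $4n(t-\frac12)^2=n\delta^2/c^2$, so by Pinsker's inequality the distance is at most $\sqrt{2n}\,\delta/c$.\end{proof}

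Let $\delta_k(\Phi)$ be the distance from $\Phi$ to the set of $\Psi\in\F_d^k$ with $K(\Psi)\subseteq K(\Phi)$. This set is compact, and it is nonempty whenever $K(\Phi)$ contains a unitary.

\begin{thm}\label{boundary} Let $\Phi\in\BIS_d$, and suppose that $K(\Phi)\supseteq v\mc{A}$, where $v$ is unitary and $\mc{A}\subseteq M_d$ is a unital $*$-subalgebra with no abelian direct summand. If $\Phi$ has finite degree, then
\begin{equation*}\beta(\Phi^{\ten n})=O\big(n^{-1/2}\log n\big).\end{equation*}
Also, $\Phi$ has the AQBP whenever $\delta_k(\Phi)=o(1/\log k)$ as $k\rightarrow\infty$.\end{thm}
\begin{proof} We may assume that $v=1$. Let $E$ be the Haar average of $\Ad u$ over the unitary group of $\mc{A}$. Then $E$ is random unitary, $K(E)=\mc{A}$, and $E$ is the trace preserving conditional expectation onto $\mc{A}'$. We claim that
\begin{equation}\label{approxcat}\beta(E^{\ten m}\ten\Xi)\leq2k\,2^{-m}\end{equation}
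for every channel $\Xi$ of degree $k$. Indeed, $\mc{A}^{\ten m}=\bigoplus_iM_{N_i}\ten1$ with every $N_i\geq2^m$. If $p_i$ are the corresponding central projections, then
\begin{equation*}(E^{\ten m}\ten\Xi)(x)=\bigoplus_i(\Delta_{N_i}\ten\id\ten\Xi)\big((p_i\ten1)x(p_i\ten1)\big).\end{equation*}
Using Lemma \ref{degree}, replace $\Xi$ in the $i^{th}$ summand by a channel of degree $N_i$ within $2k/N_i$ of it. This changes the map by at most $2k\,2^{-m}$. Each summand is now random unitary on its block. Choosing the unitaries on the blocks independently, and multiplying them by independent random signs, we see that the whole map is random unitary. This proves (\ref{approxcat}).

Now let $k\geq1$ and $1\leq m\leq n/2$. Choose $\Psi\in\F_d^k$ attaining $\delta_k(\Phi)$, and put $\Psi'=(1-\eta)\Psi+\eta E$, where $\eta=2m/n$. Then $K(\Psi')\subseteq K(\Phi)$ and $\norm{\Phi-\Psi'}\leq\delta_k(\Phi)+2\eta$. In the expansion of $\Psi'^{\ten n}$, the number of factors equal to $E$ is binomial with mean $2m$. By Chernoff's bound, the terms with fewer than $m$ such factors have total weight at most $e^{-m/4}$. By Proposition \ref{tensor}, all other terms are of the form considered in (\ref{approxcat}), up to the order of the factors. Convexity of $\beta$ and Lemma \ref{sqrt} now give
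\begin{equation*}\beta(\Phi^{\ten n})\leq C\Big(\sqrt{n}\,\delta_k(\Phi)+\frac{4m}{\sqrt n}\Big)+2e^{-m/4}+2k\,2^{-m}.\end{equation*}
If $\Phi$ has degree $k$, then $\delta_k(\Phi)=0$, and we take $m=\lceil2\log n\rceil$. If $\delta_k(\Phi)=o(1/\log k)$, fix $c>0$ and take $k=2^j$ and $m=2j$, where $j=\lceil c\sqrt n\rceil$. This yields $\limsup_n\beta(\Phi^{\ten n})\leq8Cc$, and $c$ was arbitrary.\end{proof}

\begin{cor}\label{algebra} Let $\Phi\in\BIS_d$ have finite degree, and suppose that $K(\Phi)=v\mc{A}$ for a unitary $v$ and a unital $*$-subalgebra $\mc{A}\subseteq M_d$. Then $\Phi$ has the AQBP if and only if it is random unitary or $\mc{A}$ has no abelian direct summand. In particular, every channel of finite degree and Kraus rank $d^2$ has the AQBP.\end{cor}
\begin{proof} If $\mc{A}$ has an abelian summand, then its elements have a common eigenvector $e$, and $\Phi$ maps the projection onto $e$ to the projection onto $ve$. In this case apply Proposition \ref{mono}. Otherwise apply Theorem \ref{boundary}.\end{proof}

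\begin{example}\label{WH2} The Kraus spaces of $W^+$ and $W^-$ are the symmetric and the antisymmetric matrices, so $T_{2/27}$ has Kraus rank $9$. As it has degree $3$, it has the AQBP. Combined with Example \ref{WH}, this shows that $T_\lambda$ has the AQBP if and only if $\lambda\geq2/27$.\end{example}

These results suggest a simple classification: a channel should have the AQBP exactly when it is random unitary, or else lies in $\F_d$ and has positive minimum output entropy. This is false, even for channels of degree two.

\begin{prop}\label{chiral} There is a channel $\Phi\in\BIS_{10}$ of degree $2$ and positive minimum output entropy with $\inf_n\beta(\Phi^{\ten n})>0$.\end{prop}
\begin{proof} Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Then $q_0=1$ and $q_j=-i\sigma_j$ are the quaternion units. Define $\Psi=\sum_{j=0}^3\Ad a_j$ on $M_5$, where
\begin{equation*}a_0=\diag(1,0,2^{-1/2})\oplus\tfrac12q_0,\quad a_1=\diag(0,1,2^{-1/2})\oplus\tfrac12q_1,\quad a_2=0\oplus\tfrac12q_2,\quad a_3=0\oplus\tfrac12q_3.\end{equation*}
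The operator $\sum_ja_j\ten q_j^*$ is the direct sum of $1$, $q_1^*$, $2^{-1/2}(1+q_1^*)$ and the flip on $\C^2\ten\C^2$, so it is unitary. Since the $q_j^*$ are orthonormal, it implements $\Psi$, which therefore has degree $2$.

Let $W=\frac13(\id+\Ad\sigma_1+\Ad\sigma_3)$ and $\Phi=\Psi\ten W$. Then $\Phi$ has degree $2$. If $\id\ten W$ mapped a state to a pure state, then $1\ten\sigma_1$ and $1\ten\sigma_3$ would have a common eigenvector, which is impossible as they anticommute. Hence, $\Phi$ has positive minimum output entropy.

Suppose that $\inf_n\beta(\Phi^{\ten n})=0$. Since $\Psi$ fixes $e_{11}$, Proposition \ref{mono} gives $\inf_n\beta(\Psi\ten W^{\ten n})=0$. All Kraus operators of $W^{\ten n}$ are symmetric. By Lemma \ref{test} there is thus a sequence of unitaries, each in some $M_5\ten M_{2^n}$, whose $\norm{\cdot}_2$-distance to $K(\Psi)\ten\{y\mid y^t=y\}$ tends to zero. Write their orthogonal projections onto these subspaces as $\sum_ja_j\ten y_j$. The $y_j$ are symmetrizations of fixed linear combinations of the blocks of a unitary, so they are uniformly bounded.

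Pass to the tracial ultraproduct of the algebras $M_{2^n}$ involved. Transposition induces a $*$-anti-automorphism $\theta$, and we obtain elements $v_j=\theta(v_j)$ for which $\sum_ja_j\ten v_j$ is unitary. Looking at the blocks, $v_0$, $v_1$, $2^{-1/2}(v_0+v_1)$ and $w=\frac12\sum_jq_j\ten v_j$ are all unitary. The first three give $v_0v_1^*=-v_1v_0^*$. The coefficients of $q_1$ in $ww^*$ and $w^*w$ vanish, so
\begin{equation*}v_0v_1^*-v_1v_0^*=-(v_2v_3^*-v_3v_2^*)\qquad\text{and}\qquad v_0^*v_1-v_1^*v_0=v_2^*v_3-v_3^*v_2.\end{equation*}
Applying $\theta$ to the second identity yields $v_0v_1^*-v_1v_0^*=v_2v_3^*-v_3v_2^*$. Hence, $2v_0v_1^*=v_0v_1^*-v_1v_0^*=0$, contradicting the unitarity of $v_0v_1^*$.\end{proof}

\section{The Size of the Failure}

One might expect the tensor powers of a counter-example to become perfectly distinguishable from the random unitary channels, so that $\beta(\Phi^{\ten n})\rightarrow2$. This never happens. A link between the conjecture and Grothendieck's inequality was pointed out in \cite[\S VII]{YDX}. Our upper bounds follow from the Gaussian proof of the little Grothendieck inequality \cite{P}, and from the following sharp noncommutative version. Here $\gamma_1,\gamma_2,\ldots$ are independent standard complex Gaussian variables, so that $\E\abs{\gamma_i}^2=1$ and $\E\abs{\gamma_i}=\sqrt\pi/2$.

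\begin{thm}\cite[Lemma 2.5]{HM07}\label{Khin} Let $a_1,\ldots,a_r\in M_d$ satisfy $\sum_ia_i^*a_i\leq1$ and $\sum_ia_ia_i^*\leq1$. Then there is a random contraction $y\in M_d$ with $\E(\overline{\gamma_i}y)=a_i/\sqrt2$ for all $i$.\end{thm}

\begin{thm}\label{upper} Every bistochastic channel satisfies $\beta(\Phi)\leq1$, and every bistochastic Schur map satisfies $\beta(\Phi)\leq2-\pi/2$. Moreover, $\sup_\Phi\inf_n\beta(\Phi^{\ten n})=1$, the supremum being over bistochastic channels in all dimensions.\end{thm}
\begin{proof} Let $\Phi=\sum_i\Ad a_i$, and suppose that a random contraction $y$ satisfies $\E(\overline{\gamma_i}y)=ca_i$ for all $i$, where $c>0$. Then $y'=y-c\sum_i\gamma_ia_i$ is orthogonal to each $\gamma_i$, so
\begin{equation*}\E\Ad y=c^2\Phi+\E\Ad y'.\end{equation*}
The convex hull in (\ref{complete}) is compact, so it contains $\E\Ad y$. There is therefore a completely positive $\Psi$ with $c^2\Phi+\Psi\in\RU_d$. As $\Psi(1)=(1-c^2)1$, we obtain
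\begin{equation*}\beta(\Phi)\leq\norm{(1-c^2)\Phi-\Psi}\leq2(1-c^2).\end{equation*}
By Theorem \ref{Khin} we may always take $c^2=1/2$. For a Schur map the $a_i$ are diagonal, and each $g_s=\sum_i\gamma_i(a_i)_{ss}$ is a standard complex Gaussian. Take $y=\diag(g_s/\abs{g_s})$. Since $\gamma_i-\overline{(a_i)_{ss}}\,g_s$ is centred and independent of $g_s$, we have $\E(\overline{\gamma_i}y_{ss})=(a_i)_{ss}\,\E\abs{g_s}$. In this case we may thus take $c^2=\pi/4$.

For the last assertion we use the operators of Haagerup and Itoh \cite{HI}. Let $c_j:\Lambda^m\C^{2m+1}\rightarrow\Lambda^{m+1}\C^{2m+1}$ be exterior multiplication by $e_j$. Both spaces have dimension $D=\binom{2m+1}{m}$, and we identify each with $\C^D$. Then $\sum_jc_j^*c_j=\sum_jc_jc_j^*=(m+1)1$, and every linear combination of the $c_j$ has rank at most $\binom{2m}{m}=\frac{m+1}{2m+1}D$.

Let $\Phi\in\BIS_{D+1}$ have Kraus operators $(m+1)^{-1/2}c_j\oplus0$ and $0\oplus1$. By the Cauchy--Schwarz inequality, $\norm{z}_1^2\leq\frac{\mathrm{rank}(z)}{D+1}\norm{z}_2^2$ for $z\in M_{D+1}$. As $\Phi$ fixes a rank one projection, Proposition \ref{mono} and Lemma \ref{test} give
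\begin{equation*}\inf_n\beta(\Phi^{\ten n})=\beta(\Phi)\geq2\bigg(1-\frac{\frac{m+1}{2m+1}D+1}{D+1}\bigg)=\frac{2m}{2m+1}\cdot\frac{D}{D+1},\end{equation*}
which tends to $1$ as $m\rightarrow\infty$.\end{proof}

\subsection{Positive Definite Functions}

Let $G$ be a finite group of unitary operators acting irreducibly on $\C^r$, and let $\vphi(s)=\la s\xi,\xi\ra$ for a unit vector $\xi$. The Kraus space of $\Th(\vphi)$ consists of the multiplication operators by the functions $s\mapsto\la s\eta,\xi\ra$, $\eta\in\C^r$. By the Schur orthogonality relations such an operator has $\norm{\cdot}_2$-norm $\norm{\eta}/\sqrt r$. Hence,
\begin{equation}\label{kappa}\kappa(\Th(\vphi))=\max_{\norm{\eta}=1}N_\eta(\xi),\qquad\text{where}\quad N_\eta(\zeta)=\frac{\sqrt r}{\abs{G}}\sum_{s\in G}\abs{\la s\eta,\zeta\ra}.\end{equation}
Recall also that $\vphi$ is maximally extreme if and only if the projections onto the vectors $s\xi$, $s\in G$, span $M_r$; see \cite{LT} and \cite[Theorems 4.3, 4.4]{CN}. We can now give the optimal quantitative form of \cite[Theorem 4.9]{CN}.

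\begin{thm}\label{group} Let $\vphi$ be a positive definite function of norm one on a finite group. Then $\beta(\Th(\vphi)^{\ten n})$ is nondecreasing in $n$, and its limit $\beta_\infty(\vphi)$ satisfies
\begin{equation*}\beta(\Th(\vphi))\leq\beta_\infty(\vphi)\leq2-\frac\pi2.\end{equation*}
The upper bound is optimal: there are maximally extreme functions $\vphi_r$ on the groups $\mathbb{Z}_r\wr S_r$, $r\geq3$, for which $\beta(\Th(\vphi_r))\rightarrow2-\pi/2$.\end{thm}
\begin{proof} Schur maps fix the diagonal projections, and their tensor powers are Schur maps. The first assertion therefore follows from Proposition \ref{mono} and Theorem \ref{upper}.

Realize $G=\mathbb{Z}_r\wr S_r$ as the group of $r\times r$ monomial matrices whose nonzero entries are $r^{th}$ roots of unity. It acts irreducibly on $\C^r$. Let $F$ be the quantile function of $\abs{\gamma_1}$, which is positive and strictly increasing on $(0,1)$, with $\int_0^1F^2=1$. Define a unit vector $\xi\in\C^r$ by
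\begin{equation*}\xi_j=\bigg(\int_{(j-1)/r}^{j/r}F(t)^2\,dt\bigg)^{1/2},\qquad1\leq j\leq r,\end{equation*}
and let $\vphi_r(s)=\la s\xi,\xi\ra$.

The span of the projections onto the vectors $s\xi$ is invariant under conjugation by $G$. As $r\geq3$, the diagonal subgroup of $G$ acts on the matrix units $e_{jl}$, $j\neq l$, by distinct nontrivial characters. Since no $\xi_j$ vanishes, the span contains all these matrix units, as well as $\diag(\xi_j^2)$. The vector $(\xi_j^2)$ is nonconstant and has nonzero sum, so its permutations span $\C^r$. The span is therefore $M_r$, and $\vphi_r$ is maximally extreme.

For a unit vector $\eta$, the function $N_\eta$ in (\ref{kappa}) is a $G$-invariant seminorm, and $N_\eta(\zeta)\leq\norm{\zeta}$ by Schur orthogonality. The random vector $\zeta=r^{-1/2}(\gamma_1,\ldots,\gamma_r)$ satisfies $\E N_\eta(\zeta)=\sqrt\pi/2$. Hence,
\begin{equation*}\kappa(\Th(\vphi_r))\leq\frac{\sqrt\pi}{2}+\E\dist(\zeta,G\xi).\end{equation*}
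Let $F_r$ be the empirical quantile function of $\abs{\gamma_1},\ldots,\abs{\gamma_r}$, and put $f_r(t)=\sqrt r\,\xi_{\lceil rt\rceil}$. Ordering the moduli of the coordinates of $\zeta$, and rounding their phases to roots of unity, we obtain
\begin{equation*}\dist(\zeta,G\xi)\leq\norm{F_r-f_r}_{L^2(0,1)}+\frac\pi r.\end{equation*}
Now $f_r\rightarrow F$ pointwise, and almost surely $F_r\rightarrow F$ pointwise by the Glivenko--Cantelli theorem. Also, $\int f_r^2=\E\int F_r^2=\int F^2$. Almost everywhere convergence together with convergence of $L^2$-norms implies convergence in $L^2$, so $\E\norm{F_r-f_r}_{L^2(0,1)}^2\rightarrow0$. Thus, $\limsup_r\kappa(\Th(\vphi_r))^2\leq\pi/4$, and Lemma \ref{test} gives $\liminf_r\beta(\Th(\vphi_r))\geq2-\pi/2$.\end{proof}

\section{Outlook}

Theorem \ref{main} leaves only the boundary of $\F_d$ undecided, and two parts of that boundary remain open. The first concerns channels of Kraus rank $d^2$. We do not know whether every such channel in $\F_d$ has the AQBP. By Theorem \ref{boundary}, a counter-example would need an infinite-dimensional environment, and its distance to $\F_d^k$ could not be $o(1/\log k)$. The second concerns channels of smaller Kraus rank and positive minimum output entropy. Proposition \ref{chiral} shows that here the answer depends on how the Kraus space behaves under transposition, and it would be interesting to know whether other obstructions exist.

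For the channels coming from groups, the natural next problem is to compute $\beta_\infty(\vphi)$ for a fixed maximally extreme function. We do not know its value even for the function on $S_3$ in \cite[Example 4.7]{CN}.

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{On ergodic theorems for free group actions on noncommutative spaces}, Probab. Theory Related Fields \textbf{135} (2006), 520--546.

\bibitem{BWGE} P. Boes, H. Wilming, R. Gallego and J. Eisert, \emph{Catalytic quantum randomness}, Phys. Rev. X \textbf{8} (2018), 041016.

\bibitem{CN} J. Crann and M. Neufang, \emph{Quantum channels arising from abstract harmonic analysis}, arXiv:1210.2738.

\bibitem{DKG} R. Demkowicz-Dobrza\'{n}ski, J. Ko{\l}ody\'{n}ski and M. Gu\c{t}\u{a}, \emph{The elusive Heisenberg limit in quantum-enhanced metrology}, Nat. Commun. \textbf{3} (2012), 1063.

\bibitem{D} S. Douglas, \emph{Bath dimension and initial entropy for closed repeated use of a quantum channel}, arXiv:2609.18267.

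\bibitem{HI} U. Haagerup and T. Itoh, \emph{Grothendieck type norms for bilinear forms on $C^*$-algebras}, J. Operator Theory \textbf{34} (1995), 263--283.

\bibitem{HM07} U. Haagerup and M. Musat, \emph{On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. \textbf{250} (2007), 588--624.

\bibitem{HM11} U. Haagerup and M. Musat, \emph{Factorization and dilation problems for completely positive maps on von Neumann algebras}, Comm. Math. Phys. \textbf{303} (2011), 555--594.

\bibitem{HM15} U. Haagerup and M. Musat, \emph{An asymptotic property of factorizable completely positive maps and the Connes embedding problem}, Comm. Math. Phys. \textbf{338} (2015), 721--752.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, $\mathrm{MIP}^*=\mathrm{RE}$, arXiv:2001.04383.

\bibitem{LT} C.-K. Li and B.-S. Tam, \emph{A note on extreme correlation matrices}, SIAM J. Matrix Anal. Appl. \textbf{15} (1994), 903--908.

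\bibitem{MW} C. B. Mendl and M. M. Wolf, \emph{Unital quantum channels -- convex structure and revivals of Birkhoff's theorem}, Comm. Math. Phys. \textbf{289} (2009), 1057--1086.

\bibitem{Mu} M. Musat, \emph{The Connes--Kirchberg Problem and infinite-dimensional phenomena in quantum information theory}, arXiv:2512.00432.

\bibitem{MR} M. Musat and M. R{\o}rdam, \emph{Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla}, Comm. Math. Phys. \textbf{375} (2020), 1761--1776.

\bibitem{P} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{Ri} \'{E}. Ricard, \emph{A Markov dilation for self-adjoint Schur multipliers}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4365--4372.

\bibitem{SVW} J. A. Smolin, F. Verstraete and A. Winter, \emph{Entanglement of assistance and multipartite state distillation}, Phys. Rev. A \textbf{72} (2005), 052317.

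\bibitem{Wa} J. Watrous, \emph{Mixing doubly stochastic quantum channels with the completely depolarizing channel}, Quantum Inf. Comput. \textbf{9} (2009), 406--413.

\bibitem{WCP} M. M. Wolf, T. S. Cubitt and D. Perez-Garcia, \emph{Are problems in Quantum Information Theory (un)decidable?}, arXiv:1111.5425.

\bibitem{YDX} N. Yu, R. Duan and Q. Xu, \emph{Bounds on the distance between a unital quantum channel and the convex hull of unitary channels}, IEEE Trans. Inform. Theory \textbf{63} (2017), 1299--1310; arXiv:1201.1172.

\end{thebibliography}

\end{document}
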